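\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\1{\mathbf{1}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cX{\mathcal{X}}
\def\fin{\hfill$\Box$}

\title{Learning a Vapnik--Chervonenkis class from a Markov chain:\\
the roles of the spectral gap and of the mixing time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider binary classification from one trajectory of a stationary Markov chain with spectral
gap $\gamma$ and mixing time $\tau$. We exhibit a class of Vapnik--Chervonenkis dimension $4$ that no
algorithm can learn with a sample size depending only on the gap. The fundamental theorem of
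statistical learning, which holds under absolute regularity, therefore fails under strong mixing and
under $\rho$-mixing. We also determine the worst-case sample size over classes of dimension $d$, up
to numerical constants. In the agnostic case it is $(d+\log(1/\delta))(\tau+1/(\gamma\varepsilon^2))$.
For expected error $\varepsilon$ in the realizable case it is
$\tau(d+\log(1/\varepsilon))+d/(\gamma\varepsilon)$. The exact order of the uniform deviations of the
empirical measure is obtained as well.
\end{abstract}

\section{Introduction}

For independent observations, the learning of a class of binary functions is well understood. Since
\citet{VC71} and \citet{BEHW89}, it is known that a class can be learned with a distribution-free sample
size if and only if its Vapnik--Chervonenkis (VC) dimension $d$ is finite. The optimal sample size is of order
$(d+\log(1/\delta))/\varepsilon^2$ in the agnostic case \citep{Tal94,AB99} and
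$(d+\log(1/\delta))/\varepsilon$ in the realizable case \citep{Han16}.

The extensions to dependent observations follow two lines. The first one assumes convergence in total
variation, that is, absolute regularity ($\beta$-mixing). \citet{ND93}, \citet{Yu94} and \citet{KV02}
transfer uniform laws of large numbers by comparing distant blocks of observations with independent
ones. Learning from a Markov chain is considered by \citet{AV95} and by \citet{Gam03}, whose bounds for
finite chains involve the size of the state space. \citet{BP19} treat VC classes through regeneration
blocks. The blocking argument divides the sample size by the mixing time $\tau$ of the chain, usually
with an additional logarithm. \citet{Nag20} show that a factor $\tau$ can be necessary in least squares
regression. On the other hand, \citet{ZT22} and \citet{ZTPM24} confine it to lower order terms, for the
square loss and under norm equivalence conditions on the class.

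The second line assumes only a decay of correlations: strong mixing ($\alpha$-mixing), $\rho$-mixing or,
for a Markov chain, a spectral gap $\gamma$. A single empirical mean then behaves like the mean of
$\gamma n$ independent variables \citep{Lez98,Pau15,JSF18}. But the learning bounds in this line, such as
those of \citet{MM96} or \citet{SC09}, rest on finite approximations of the class that the VC dimension
does not provide. \citet{AN10} prove that VC classes satisfy the uniform law of large numbers for every
ergodic process, without a rate. To our knowledge, it has remained open whether a finite VC dimension
gives a distribution-free sample size when only the decay of correlations is prescribed. We refer to
\citet{Vid03} for a discussion of $\alpha$- and $\beta$-mixing in learning theory.

We answer this question in the negative. There is a class of dimension $4$ such that, for every $n$,
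every algorithm has error close to $1/2$ on some reversible chain whose gap is as close to $1$ as we
wish, although the labels are noiseless. We then find what is true instead. In the worst case, nothing
can be learned before a time of order $d\tau$. After this time, the errors are those of $\gamma n$
independent observations, with no logarithmic loss, up to a term which is exponentially small in $n/\tau$.
The mixing time is thus an additive cost, and only the gap multiplies the powers of $1/\varepsilon$. The
gain over blocking can be as large as $\gamma\tau$, a quantity which is unbounded.

Our upper bounds use the two parameters at two different scales. Down to a fine net of the class, we
need only the gap. There we use a chaining driven by Bernstein's inequality, as in \citet{BBM99} and, for
Markov chains, \citet{Lac08}. Below this scale there remain sets of very small measure, which may
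nevertheless contain long pieces of the trajectory. We split the trajectory into independent blocks and
show that such a set meets only $O(d)$ of them. The algorithms are known: the majority of three
classifiers of \citet{AHLZ24}, whose analysis by level sets we follow, and the minimization of a median of
means \citep{LLM20}. The lower bound combines a random walk on an expander of large girth with the
replicated secret sharing scheme of \citet{ISN89}.

Section 2 sets out the assumptions, with examples. Uniform deviations are the subject of Section 3.
Section 4 gives the upper and lower bounds for learning. All proofs are in Section 5.

\section{The framework}

The letters $c$ and $C$ denote positive numerical constants, which may change from line to line. We write
$u\asymp v$ when $cv\le u\le Cv$.

\subsection{Assumptions on the chain}

Let $(Z_t)$ be a Markov chain with kernel $P$ on a standard Borel space $E$. We use the following
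conditions, where $\gamma\in(0,1)$ and $\tau$ is a positive integer.
\begin{enumerate}
\item[A1.] The chain is stationary, with marginal distribution $\pi$.
\item[A2.] $\|Pf\|_2\le(1-\gamma)\|f\|_2$ for all $f\in L^2(\pi)$ with $\pi(f)=0$.
\item[A3.] $\sup_z\|P^\tau(z,\cdot)-\pi\|_{TV}\le 1/4$, where $\|\mu-\pi\|_{TV}=\sup_A|\mu(A)-\pi(A)|$.
\end{enumerate}
Reversibility is not assumed, but all the chains in our lower bounds are reversible and finite.
Under A1 and A2, the mixing coefficients satisfy $4\alpha(q)\le\rho(q)\le(1-\gamma)^q$ (see
\citealp{Bra05}). The coefficient of absolute regularity
$$\beta(q)=\int\|P^q(z,\cdot)-\pi\|_{TV}\,\pi(dz)$$
is nonincreasing, and it is not controlled by $\gamma$. Condition A3 gives
\begin{equation}\label{tv}
\sup_z\|P^q(z,\cdot)-\pi\|_{TV}\le 2^{-\lfloor q/\tau\rfloor}.
\end{equation}

\subsection{Examples of chains}

\begin{itemize}
\item The chain which stays where it is with probability $1-\gamma$, and otherwise draws a new state from
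$\pi$, satisfies A2. It satisfies A3 when $\gamma\tau\ge2$. We call it the \emph{lazy chain}.
\item A finite reversible chain with gap $\gamma$ satisfies A3 with
$\tau=\lceil\gamma^{-1}\log(4/\min_z\pi(z))\rceil$. For the random walk on an expander of bounded degree
with $N$ vertices, $\gamma$ is bounded below and $\tau$ is of order $\log N$.
\item The Gaussian autoregression $Z_{t+1}=aZ_t+\xi_{t+1}$ in $\mathbb{R}^p$, with $0<|a|<1$, has gap $1-|a|$
in every dimension. However $\beta(q)$ becomes small only for $q$ of order $\log p$. Here A3 fails, but
Theorem \ref{th1} below applies.
\end{itemize}

\subsection{Assumptions on the classes}

We observe $(X_t,Y_t)=(x(Z_t),y(Z_t))$ for $1\le t\le n$, where $x:E\to\cX$ and $y:E\to\{0,1\}$ are
measurable. The chain itself may thus be hidden. The error of a classifier $h:\cX\to\{0,1\}$ is
$$L(h)=\pi(A_h),\qquad A_h=\{z:\ h(x(z))\ne y(z)\}.$$
We are given a class $\cH$ of measurable classifiers with VC dimension at most $d$, where $d\geq 1$. To avoid
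questions of measurability, $\cH$ is countable. The problem is \emph{realizable} if $L(h)=0$ for some
$h\in\cH$. A \emph{learner} is any measurable rule, possibly randomized, which turns the observations into a
classifier $\hat h$. This classifier need not belong to $\cH$.

In the same way, $\cC$ always denotes a countable class of measurable subsets of $E$ with VC dimension at most
$d$. The class $\{A_h,\ h\in\cH\}$ is an example. An $r$-net of $\cC$ is a subclass $\cN$ such that each
$A\in\cC$ satisfies $\pi(A\triangle A_0)\le r$ for some $A_0\in\cN$. We use two classical facts.
\begin{enumerate}
\item[F1.] (Sauer's lemma) $\cC$ has at most $(e(1+N/d))^d$ traces on any set of $N$ points.
\item[F2.] \citep{Hau95} For every probability $\pi$ and $0<r\le1$, there is an $r$-net with at most
$(C/r)^d$ elements.
\end{enumerate}

\section{Uniform deviations of the empirical measure}

Let
$$\Delta_n(\cC)=\sup_{A\in\cC}\Big|\frac1n\sum_{t=1}^n\1_A(Z_t)-\pi(A)\Big|.$$

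\begin{thm}\label{th1}
Under A1 and A2,
$$\E\Delta_n(\cC)\le C\sqrt{\frac{d}{\gamma n}}+C\inf_{q\ge1}\Big(\frac{dq}{n}+\beta(q)\Big).$$
\end{thm}

Blocking alone gives $\inf_q(\sqrt{dq/n}+\beta(q))$. Here the lag $q$ is no longer under the square root.
Neither term can be improved.

\begin{cor}\label{cor1}
Let $d\ge4$, $\tau\ge4$ and $\gamma\tau\ge2$. The supremum of $\E\Delta_n(\cC)$, over the chains satisfying
A1--A3 and the classes of dimension at most $d$, is
$$\asymp\ \min\Big\{1,\ \sqrt{\frac{d}{\gamma n}}+\frac{d\tau}{n}\log\Big(e+\frac{n}{d\tau}\Big)\Big\}.$$
\end{cor}

In particular, no bound that tends to zero with $n$ can be written in terms of $d$ and $\gamma$ alone. The
condition $\gamma\tau\ge2$ is mild, since a reversible chain satisfying A3 always has a gap of at least
$c/\tau$.

\section{Learning from the trajectory}

The second term in Corollary \ref{cor1} decreases only polynomially in $n$. A learner can avoid it.

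\subsection{The realizable case}

We first bound the measure of the sets that the trajectory misses, inside a fixed region.

\begin{prop}\label{pr1}
Assume A1--A3 and $n\ge Cd(\tau+1/\gamma)$. Let $R\subset E$ be measurable and
$$W_n(R)=\sup\{\pi(A\cap R):\ A\in\cC,\ Z_1\notin A,\dots,Z_n\notin A\},$$
with $\sup\emptyset=0$. With probability at least $1-3e^{-d}$,
$$W_n(R)\le C\,\frac{d}{\gamma n}\log\Big(e+\frac{\gamma n\pi(R)}{d}\Big).$$
\end{prop}

Since $d$ is only an upper bound on the dimension, it can be replaced by
$$d_\delta=d+\lceil\log(3/\delta)\rceil$$
to obtain confidence $1-\delta$. With $R=E$, the proposition bounds the error of every element of $\cH$ which is
consistent with the observations.

A vote removes the logarithm. Fix a measurable deterministic rule which returns an element of $\cH$ consistent
with a given realizable sample. Take five consecutive intervals of $\lfloor n/5\rfloor$ times, and apply the rule
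to the first, the third and the fifth. Let $\hat h_{\rm maj}$ be the pointwise majority of the three results.
This learner uses neither $\gamma$ nor $\tau$.

\begin{thm}\label{th2}
Assume A1--A3, and that the problem is realizable. If $n\ge Cd\tau$, then
$$\E L(\hat h_{\rm maj})\le C\,\frac{d}{\gamma n}+Ce^{-cn/\tau}.$$
\end{thm}

\subsection{The agnostic case}

Set
\begin{equation}\label{blocks}
K=80d,\quad \ell=\lceil1/\gamma\rceil,\quad m=\Big\lfloor\frac{n}{2K\ell}\Big\rfloor,\quad
I_b=\{\ell(2(b-1)m+i):\ 1\le i\le m\},\quad 1\le b\le K.
\end{equation}
For $h\in\cH$, compute the proportion of errors on each block $I_b$, and let $\hat L(h)$ be the $(K/2)$-th
smallest of these $K$ numbers. We denote by $\hat h_{\rm med}$ a minimizer of $\hat L$ over $\cH$, when the blocks
are built with $d_\delta$ in place of $d$.

\begin{thm}\label{th3}
Assume A1--A3, let $\delta\in(0,1)$ and $n\ge Cd_\delta(\tau+1/\gamma)$. With probability at least $1-\delta$,
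$$L(\hat h_{\rm med})\le\inf_{h\in\cH}L(h)+C\sqrt{\frac{d+\log(1/\delta)}{\gamma n}}.$$
\end{thm}

\subsection{Lower bounds}

The next theorem shows that the waiting time $d\tau$ and the term $e^{-cn/\tau}$ are unavoidable, however large
the gap is.

\begin{thm}\label{th4}
Let $d\ge4$ and $k=\lfloor d/2\rfloor-1$. There is a countable class $\cH_d$ of VC dimension $d$, on a countable
set, with the following property. Let $n\ge1$, $\gamma\in(0,1)$ and $\tau\ge4$, and let $p_n$ be the probability
that a binomial variable with parameters $n-1$ and $2/\tau$ is less than $k$. Then every learner satisfies
$$\sup\E L(\hat h)\ge\frac{p_n}{2}\qquad\text{and}\qquad\sup\PP\big(L(\hat h)>1/4\big)\ge\frac{p_n}{4}.$$
The suprema are over the realizable problems in which $(X_t)$ is itself a finite reversible chain satisfying
A1--A3. Moreover $p_n\ge e^{-4n/\tau}$ for all $n$, and $p_n\ge1/2$ for $n\le d\tau/20$.
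\end{thm}

Taking $d=4$, $\gamma=1-\eta$ and $\tau$ large, we get the impossibility announced in the introduction.

\begin{cor}\label{cor2}
For every $n$, every $\eta\in(0,1)$ and every learner, there are a target $h\in\cH_4$ and a stationary reversible
chain $(X_t)$, with $\alpha(q)\le\rho(q)\le\eta^q$ for all $q\ge1$, such that the learner applied to
$(X_t,h(X_t))_{t\le n}$ has expected error at least $1/2-\eta$.
\end{cor}

Let $n_{\rm re}(\cH,\varepsilon)$ be the least $n$ for which some learner has $\E L(\hat h)\le\varepsilon$ in every
realizable problem satisfying A1--A3. Let $n_{\rm ag}(\cH,\varepsilon,\delta)$ be the least $n$ for which some learner
has $L(\hat h)\le\inf_\cH L+\varepsilon$ with probability at least $1-\delta$, in every problem satisfying A1--A3.

\begin{cor}\label{cor3}
Let $d\ge4$, $\tau\ge4$, $\gamma\tau\ge2$ and $0<\varepsilon,\delta\le c$. The suprema being over the classes of
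dimension at most $d$,
\begin{align*}
\sup_\cH n_{\rm re}(\cH,\varepsilon)&\asymp\frac{d}{\gamma\varepsilon}+\tau\Big(d+\log\frac1\varepsilon\Big),\\
\sup_\cH n_{\rm ag}(\cH,\varepsilon,\delta)&\asymp\Big(d+\log\frac1\delta\Big)\Big(\frac1{\gamma\varepsilon^2}+\tau\Big).
\end{align*}
Both orders are attained by $\cH_d$.
\end{cor}

\begin{rem}
The terms in $\tau$ concern the worst class. For a finite class, for instance, Lemma \ref{exp} and a union bound
give a sample size depending on $\gamma$ and $|\cH|$ but not on $\tau$. We do not claim that $4$ is the least
possible dimension in Corollary \ref{cor2}. In the realizable case the optimal bound is proved in expectation, and
the bound in probability given by Proposition \ref{pr1} keeps a logarithm.
\end{rem}

\section{Proofs}

\subsection{Exponential inequalities and chaining}

Only A1 and A2 are used in this subsection. The first lemma is known in substance \citep{Lez98,JSF18}. We include
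a short proof, based on the comparison of \citet{LP04}.

\begin{lem}\label{exp}
Let $T$ be a set of $N$ times.
\begin{enumerate}
\item[(i)] For every measurable $A$, $\PP(Z_t\notin A\text{ for all }t\in T)\le e^{-\gamma N\pi(A)}$.
\item[(ii)] If $|f|\le2$, $\pi(f)=0$ and $|\lambda|\le\gamma/8$, then
$\E\exp(\lambda\sum_{t\in T}f(Z_t))\le\exp(9\lambda^2N\pi(f^2)/\gamma)$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof.}
Let $\Pi$ be the projection of $L^2(\pi)$ on the constants and $Q=(1-\gamma)I+\gamma\Pi$. By A2, we have
$P=Q^{1/2}UQ^{1/2}$, where $U=\Pi+(P-\Pi)/(1-\gamma)$ is a contraction. Let $F_t\ge0$ be bounded functions, seen
as multiplication operators. Since $Q^{1/2}1=1$,
$$\E\prod_{t=1}^nF_t(Z_t)=\langle1,F_1PF_2\cdots PF_n1\rangle\le\prod_{t=1}^n\|Q^{1/2}F_tQ^{1/2}\|.$$
We take $F_t=1$ for $t\notin T$, which gives a factor $1$.

For (i), the operator $F=\1_{A^c}$ is a projection, so $\|Q^{1/2}FQ^{1/2}\|=\|FQF\|\le1-\gamma\pi(A)$.

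For (ii), write $F=e^{\lambda f}=1+g$. Then $|g|\le2|\lambda f|\le\gamma/2$ and $0\le\pi(g)\le\lambda^2\pi(f^2)$.
Let $a+w$ be a unit vector, with $a$ constant and $\pi(w)=0$. Its image by $Q^{1/2}$ is $v=a+\sqrt{1-\gamma}\,w$, and
$$\langle v,Fv\rangle\le1-\gamma\|w\|_2^2+\pi(g)+2\|g\|_2\|w\|_2+\frac\gamma2\|w\|_2^2
\le1+\pi(g)+\frac2\gamma\|g\|_2^2.$$
This is at most $1+9\lambda^2\pi(f^2)/\gamma$. \fin

\medskip
We write $S_T(A)=\sum_{t\in T}(\1_A(Z_t)-\pi(A))$.

\begin{lem}\label{chain}
Let $a>0$, $\gamma N\ge d$ and $a(d/(\gamma N))^2\le r\le1$. There is an $r$-net $\cN$ of $\cC$ such that, for every
set $T$ of $N$ times and every $u\ge1$,
$$\PP\Big(\max_{A\in\cN}|S_T(A)|>C_au\sqrt{dN/\gamma}\Big)\le e^{-ud},$$
where $C_a$ depends only on $a$.
\end{lem}

\noindent\textbf{Proof.}
Let $J=\lceil\log_2(1/r)\rceil$. For $0\le j\le J$, F2 gives a $2^{-j}$-net $\cN_j$ with at most $(C2^j)^d$ elements.
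We set $\cN=\cN_J$. To $A\in\cN_j$ we attach $A'\in\cN_{j-1}$ with $\pi(A\triangle A')\le2^{1-j}$, taking
$A'=\emptyset$ if $j=0$. By Lemma \ref{exp}(ii) and Chernoff's bound, for $x>0$,
$$|S_T(A)-S_T(A')|\le C\big(\sqrt{N2^{-j}x/\gamma}+x/\gamma\big)$$
with probability at least $1-2e^{-x}$. Take $x=C(j+1)ud$ at level $j$, with $C$ large. All these inequalities then
hold together with probability at least $1-e^{-ud}$. Summing over the levels gives
$$\max_{A\in\cN}|S_T(A)|\le Cu\big(\sqrt{dN/\gamma}+(J+1)^2d/\gamma\big).$$
Finally $(J+1)^2\le C_a\sqrt{\gamma N/d}$, by the lower bound on $r$. \fin

\subsection{Splitting the trajectory into independent blocks}\label{split}

Let $\ell=\lceil1/\gamma\rceil$. The skeleton $(Z_{\ell t})$ satisfies A2 with gap $1/2$. A \emph{block of size $m$} is a
random vector distributed as $(Z_\ell,\dots,Z_{m\ell})$. It \emph{meets} a set if one of its coordinates belongs to
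this set. For $R\subset E$ measurable and $r>0$, let $\cD(R,r)$ be the class of the sets $D=(A\triangle A')\cap R$ with
$A,A'\in\cC$ and $\pi(D)\le r$.

The following lemma is the central estimate. Its conclusion depends neither on the number of blocks nor on their
size. The proof uses a ghost sample much larger than the sample, as in \citet{KPW92}.

\begin{lem}\label{few}
There is a numerical constant $c_0\in(0,1)$ with the following property. Let $B_1,\dots,B_K$ be independent blocks
of size $m$, and set
\begin{equation}\label{radius}
\Lambda=1+\frac{Km\pi(R)}{d},\qquad r=\frac{c_0d}{\Lambda Km}.
\end{equation}
For every integer $j\ge10d$, the probability that some $D\in\cD(R,r)$ is met by at least $j$ blocks is at most $e^{-j}$.
\end{lem}

\noindent\textbf{Proof.}
Let $H=\lceil C_1\Lambda\rceil$, where $C_1$ is a large constant, and let $c_0=1/(4C_1)$. We add independent blocks
$B_{K+1},\dots,B_M$, where $M=HK$. Since $Mmr\le d/2$, a fixed $D\in\cD(R,r)$ is met by at most $d$ of the new blocks
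with probability at least $1/2$. The probability to be bounded is therefore at most $2\PP(\mathcal{E})$, where
$\mathcal{E}$ is the event that some $D\in\cD(R,r)$ is met by at least $j$ of the first $K$ blocks and by at most $d$ of
the others.

Let $N$ be the total number of coordinates of $B_1,\dots,B_M$ that lie in $R$. We fix the $M$ blocks and permute them
uniformly at random, which does not change their joint distribution. By F1, when $D$ varies, the set of the blocks
meeting $D$ takes at most $(e(1+N/d))^{2d}$ values. Consider one of these values having at least $j$ elements, and fix
$j$ of its elements. If this value realizes $\mathcal{E}$, at least $j-d$ of the fixed elements are sent to the first $K$
positions. This has probability at most $2^jH^{-(j-d)}$. Hence
$$\PP(\mathcal{E})\le2^jH^{d-j}\,\E\big(e(1+N/d)\big)^{2d}.$$
Lemma \ref{exp}(ii), applied to the skeleton and to $f=\1_R-\pi(R)$, gives $\E e^{N/16}\le e^{CMm\pi(R)}$. It follows
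that $(\E N^{2d})^{1/(2d)}\le C(Mm\pi(R)+d)$. The expectation above is thus at most $(CH\Lambda)^{2d}\le H^{4d}$, provided
$C_1\ge C$. Since $j\ge10d$,
$$2\PP(\mathcal{E})\le2^{j+1}H^{5d-j}\le2\big(2/\sqrt H\big)^j\le e^{-j}$$
for $C_1$ large enough. \fin

\medskip
We pass from the chain to independent blocks by the usual sequential coupling \citep{Ber79}. Let $I_1,I_2,\dots$ be
translates of a finite set of times, with $\min I_{b}\ge\max I_{b-1}+q$, and let $B_b=(Z_t)_{t\in I_b}$. Given the past up
to time $\max I_{b-1}$, the distribution of $B_b$ is within total variation distance
$$\eta_b=\|P^q(Z_{\max I_{b-1}},\cdot)-\pi\|_{TV}$$
of its stationary distribution. Set $B_1^*=B_1$. For $b\ge2$, a maximal coupling, realized with a new independent uniform
variable, gives a block $B_b^*$ which has the stationary distribution and is independent of this past and of
$B_1^*,\dots,B_{b-1}^*$. The $B_b^*$ are then independent, and the conditional probability that $B_b^*\ne B_b$ is at most
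$\eta_b$.

\begin{lem}\label{fewchain}
Assume A1--A3 and $n\ge Cd(\tau+1/\gamma)$. Consider the blocks \eqref{blocks} and the radius \eqref{radius}. Then
$Km\asymp\gamma n$ and, with probability at least $1-2e^{-d}$, every $D\in\cD(R,r)$ is met by fewer than $K/4$ blocks.
\end{lem}

\noindent\textbf{Proof.}
For $C$ large we have $m\ge1$. Hence $\gamma n/8\le Km\le\gamma n/2$, and $m\ell\ge n/(4K)\ge24\tau$. By \eqref{tv},
$\eta_b\le2^{-24}$ for all $b$. The probability that $B_b^*\ne B_b$ for at least $K/8$ indices is then at most
$2^K2^{-3K}\le e^{-d}$. It remains to apply Lemma \ref{few} to the $B_b^*$, with $j=10d=K/8$. \fin

\subsection{Proof of Theorem \ref{th1}}

We may assume that $\gamma n\ge d$. If $q<1/\gamma$, replacing $q$ by $\lceil1/\gamma\rceil$ increases $dq/n+\beta(q)$ by at
most $2d/(\gamma n)$. So we may also assume that $1/\gamma\le q\le n$.

Let $r=(c_0/6)(d/(\gamma n))^2$ and $T=\{1,\dots,n\}$, and let $\cN$ be the net of Lemma \ref{chain}. Then
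$$n\Delta_n(\cC)\le\max_{A\in\cN}|S_T(A)|+nr+\sup_{D\in\cD(E,r)}\sum_{t=1}^n\1_D(Z_t).$$
The first two terms have expectation at most $C\sqrt{dn/\gamma}$.

For the third term, we divide $T$ into its $q$ residue classes modulo $q$. Each has at most $K=\lceil n/q\rceil\le2\gamma n$
elements. Along one class, the coupling of Section \ref{split} replaces the observations by independent ones, and each
observation is changed with probability at most $\beta(q)$. Our $r$ does not exceed the radius \eqref{radius} for this $K$,
with $m=1$ and $R=E$. By Lemma \ref{few}, the supremum for the independent variables has expectation at most $Cd$. Summing
over the classes, the third term has expectation at most $Cdq+n\beta(q)$. \fin

\subsection{Proof of Proposition \ref{pr1}}

We may assume that $\pi(R)>0$. We use the blocks \eqref{blocks} and the radius \eqref{radius}, and we note that
$\pi(R)/r\le\Lambda^2/c_0$. By F2 applied to $\pi(\cdot\,|R)$, there is $\cN\subset\cC$ with $|\cN|\le(C\Lambda^2)^d$ such that
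each $A\in\cC$ satisfies $\pi((A\triangle A_0)\cap R)\le r$ for some $A_0\in\cN$.

By Lemma \ref{exp}(i) for the skeleton, a given set $A_0\cap R$ is missed by at least $K/2$ blocks with probability at most
$2^K\exp(-Km\,\pi(A_0\cap R)/4)$. So, with probability at least $1-e^{-d}$, each $A_0\in\cN$ for which this happens satisfies
\begin{equation}\label{netbound}
\pi(A_0\cap R)\le\frac{4(K+d+\log|\cN|)}{Km}.
\end{equation}
Suppose that this event and that of Lemma \ref{fewchain} both occur. Let $A\in\cC$ be missed by the trajectory, and let $A_0$
be its approximation in $\cN$. A block which meets $A_0\cap R$ must meet $(A\triangle A_0)\cap R$, which belongs to $\cD(R,r)$.
There are fewer than $K/4$ such blocks, so $A_0$ satisfies \eqref{netbound}. Since $r\le d/(Km)$ and $Km\asymp\gamma n$, we obtain
$$\pi(A\cap R)\le\pi(A_0\cap R)+r\le C\,\frac{d}{\gamma n}\log(e\Lambda),$$
which is the stated bound. \fin

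\subsection{Proof of Theorem \ref{th2}}

The result is trivial unless $\gamma n\ge Cd$. Setting $n'=\lfloor n/5\rfloor$, we may thus assume that Proposition \ref{pr1}
applies with $n'$ observations. We take $\cC=\{A_h,\ h\in\cH\}$.

\emph{First step: a bound in expectation.} The proposition applies with $d$ replaced by any integer $d'$ between $d$ and
$d^*=\lfloor n'/(C(\tau+1/\gamma))\rfloor$. For these $d'$,
$$\PP\Big(W_{n'}(R)>C\frac{d'}{\gamma n}\log\Big(e+\frac{\gamma n\pi(R)}{d}\Big)\Big)\le3e^{-d'}.$$
We also have $W_{n'}(R)\le\pi(R)$ and $e^{-d^*}\le Ce^{-cn/\tau}+C/(\gamma n)$. Therefore
\begin{equation}\label{local}
\E W_{n'}(R)\le C\frac{d}{\gamma n}\log\Big(e+\frac{\gamma n\pi(R)}{d}\Big)+\eta\,\pi(R),
\qquad\eta=Ce^{-cn/\tau}.
\end{equation}

\emph{Second step: the vote.} Let $A_1,A_2,A_3$ be the error sets of the three classifiers. By stationarity,
$p(z)=\PP(z\in A_i)$ does not depend on $i$. For fixed $z$ and $i\ne j$, the Markov property and A2 give
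$$\PP(z\in A_i\cap A_j)\le p(z)^2+(1-\gamma)^{n'}.$$
The majority is wrong at $z$ only if two of the classifiers are. Thus
$$\E L(\hat h_{\rm maj})\le3\int p^2\,d\pi+\frac{C}{\gamma n}.$$
As in \citet{AHLZ24}, consider the deterministic regions $R_i=\{2^{-i-1}<p\le2^{-i}\}$, $i\ge0$. The first $n'$ states of the
chain avoid $A_1$, so
$$2^{-i-1}\pi(R_i)\le\E\pi(A_1\cap R_i)\le\E W_{n'}(R_i).$$
If $2^{-i}\ge4\eta$, inequality \eqref{local} shows that $x_i=\gamma n\pi(R_i)/d$ satisfies $x_i\le C2^i\log(e+x_i)$. Hence
$x_i\le C(i+1)2^i$. On the other regions, $p\le4\eta$. Consequently
$$\int p^2\,d\pi\le C\frac{d}{\gamma n}\sum_{i\ge0}(i+1)2^{-i}+16\eta^2,$$
and the theorem follows. \fin

\subsection{Proof of Theorem \ref{th3}}

We write $d$ for $d_\delta$, so that $3e^{-d}\le\delta$, and we take $\cC=\{A_h,\ h\in\cH\}$. Let $r$ be the radius
\eqref{radius} for $R=E$. Then $c(d/(Km))^2\le r\le d/(Km)$.

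We apply Lemma \ref{chain} to the skeleton, with $N=Km/4$ and $u=81$, and with $T$ ranging over the unions of $K/4$ blocks. There
are at most $2^{80d}$ such unions. With probability at least $1-e^{-d}$, we thus have $|S_T(A_0)|\le N\theta$ for all these $T$ and
all $A_0\in\cN$, where $\theta=C\sqrt{d/(\gamma n)}$. Suppose that this event and that of Lemma \ref{fewchain} both occur.

Let $h\in\cH$, and let $A_0\in\cN$ satisfy $\pi(A_h\triangle A_0)\le r$. The frequency of $A_0$ exceeds $\pi(A_0)+\theta$ in fewer than
$K/4$ blocks, since otherwise the union of $K/4$ such blocks would contradict the previous bound. The frequencies of $A_h$ and
$A_0$ differ in fewer than $K/4$ blocks. So the frequency of $A_h$ exceeds $L(h)+\theta+r$ in fewer than $K/2$ blocks. In the same way,
it is below $L(h)-\theta-r$ in fewer than $K/2$ blocks. Hence $|\hat L(h)-L(h)|\le\theta+r$ for all $h\in\cH$, and
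$L(\hat h_{\rm med})\le\inf_\cH L+2(\theta+r)$. \fin

\subsection{Proof of Theorem \ref{th4}}\label{lower}

We use the following result of \citet{LPS88}. For arbitrarily large $D$, there are finite $D$-regular graphs of arbitrarily large
girth on which the simple random walk has norm at most $2/\sqrt D$ on centered functions. Fix $n$ and such a graph, with vertex set
$V$ and girth larger than $2n$.

\emph{First step: the class.} A \emph{short path} is a simple path with at least one and at most $n$ vertices. By the girth
condition, two vertices are joined by at most one short path. A \emph{configuration} $\omega$ consists of between $1$ and $k$ short
paths and of a marked vertex $v(\omega)$, these components being at mutual distances larger than $n$. Let $\bar\omega$ be the set of all
its vertices, and let $\Omega$ be the finite set of the configurations. The separation of the components has the following consequence.
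\begin{enumerate}
\item[($*$)] Let $v_1,v_2,v_3$ be distinct vertices lying in this order on a short path. If $v_1,v_3\in\bar\omega$, then
$v_2\in\bar\omega$ and $v_2\ne v(\omega)$.
\end{enumerate}
Indeed $v_1$ and $v_3$ belong to the same path of $\omega$, and this path contains the unique short path between them.

For $\sigma\in\{0,1\}^\Omega$ and $v\in V$, we define a point and a label by
$$\iota_\sigma(v)=\big(v,\ (\sigma_\omega)_{\omega:\,v\notin\bar\omega}\big),\qquad
y_\sigma(v)=\sum_{\omega:\,v(\omega)=v}\sigma_\omega\pmod 2.$$
The point $\iota_\sigma(v)$ displays all the bits of $\sigma$, except those of the configurations that contain $v$. Thus
\begin{equation}\label{same}
\iota_\sigma(v)=\iota_{\sigma'}(v)\quad\Longleftrightarrow\quad
v\in\bar\omega\ \text{ for every $\omega$ with }\sigma_\omega\ne\sigma'_\omega.
\end{equation}
The domain is the set of all the points $\iota_\sigma(v)$. The class consists of the functions $h_\sigma$, where $h_\sigma$ is the
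indicator of $\{\iota_\sigma(v):\ y_\sigma(v)=1\}$.

\emph{Second step: its dimension.} Suppose that a set $S$ of $2k+3$ points is shattered. Some $h_\sigma$ equals $1$ on $S$, so
$S=\iota_\sigma(V_0)$ for a set $V_0$ of vertices on which $y_\sigma=1$. Some $h_{\sigma'}$ equals $1$ at exactly $2k+2$ points of $S$.
Then $\sigma'\ne\sigma$, and by \eqref{same} there is a configuration containing $2k+2$ vertices of $V_0$. At least $2k+1$ of them lie on
its paths. Hence three of them, $v_1,v_2,v_3$, lie in this order on a short path.

Now let $h_{\sigma''}$ equal $1$ at $\iota_\sigma(v_1)$ and at $\iota_\sigma(v_3)$. By \eqref{same}, each $\omega$ with
$\sigma''_\omega\ne\sigma_\omega$ contains $v_1$ and $v_3$. By ($*$), it contains $v_2$ and is not marked at $v_2$. Therefore
$$\iota_{\sigma''}(v_2)=\iota_\sigma(v_2)\qquad\text{and}\qquad y_{\sigma''}(v_2)=y_\sigma(v_2)=1.$$
So $h_{\sigma''}$ also equals $1$ at $\iota_\sigma(v_2)$, which contradicts the shattering. The dimension is at most $2k+2\le d$.

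To build $\cH_d$, we take the classes just defined, for all $n$ and all the graphs, together with the class of all the functions on a set of
$d$ points. We place them on disjoint domains and extend each function by $0$. A shattered set lies in a single domain, and the argument
above used only nonempty traces. Hence $\cH_d$ has dimension $d$.

\emph{Third step: the chain.} Let $V_1$ be uniform on $V$. At each step, with probability $2/\tau$ the chain $(V_t)$ \emph{restarts} from a
uniform vertex. Otherwise it moves to a uniform neighbor. This chain is stationary and reversible. It satisfies A2 as soon as
$2/\sqrt D\le1-\gamma$, and it satisfies A3 because $(1-2/\tau)^\tau\le1/4$. The same holds for $X_t=\iota_\sigma(V_t)$, since
$\iota_\sigma$ is injective. The labels are $Y_t=h_\sigma(X_t)=y_\sigma(V_t)$.

The restarts cut $V_1,\dots,V_n$ into \emph{runs}. We call the trajectory \emph{regular} if no run backtracks and if the runs are at mutual
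distances larger than $n$. The runs are then short paths. Let $V'$ be an independent uniform vertex. A backtracking occurs with probability
at most $n/D$. Each run stays within distance $n$ of its first vertex, and these first vertices are independent and uniform. So, outside an
event of probability at most
$$\eta=\frac nD+\frac{(n+1)^2(D+1)^{3n}}{|V|},$$
the trajectory is regular and $V'$ is at distance larger than $n$ from it. We can make $\eta$ as small as we wish, by choosing first $D$ and
then the graph.

\emph{Fourth step: the hidden bit.} Let $\sigma$ be uniform on $\{0,1\}^\Omega$ and independent of everything else. Let $\mathcal{F}$ be the
event that there are fewer than $k$ restarts, so that $\PP(\mathcal{F})=p_n$. Condition on $V_1,\dots,V_n,V'$ and on the randomization of
the learner. Suppose that $\mathcal{F}$ occurs and that the exceptional event of the third step does not.

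The runs and the marked vertex $V'$ then form a configuration $\omega$. Let us flip the bit $\sigma_\omega$. By \eqref{same}, the points
$X_1,\dots,X_n$ and the test point $\iota_\sigma(V')$ do not change. The labels $Y_1,\dots,Y_n$ do not change either, because
$V_t\ne v(\omega)$. So the prediction at the test point is the same, whereas its label $y_\sigma(V')$ is flipped. The conditional probability
of an error is therefore exactly $1/2$. We conclude that
$$\E\big(L(\hat h)\1_{\mathcal{F}}\big)\ge\frac{p_n-\eta}{2},\qquad
\PP\big(L(\hat h)>\tfrac14\big)\ge\E\big((L(\hat h)-\tfrac14)\1_{\mathcal{F}}\big)\ge\frac{p_n}4-\frac\eta2.$$
These are averages over $\sigma$, so each bound holds for some fixed $\sigma$. We then let $\eta$ tend to $0$.

Finally, $p_n\ge(1-2/\tau)^n\ge e^{-4n/\tau}$ since $\tau\ge4$. If $n\le d\tau/20$, the mean number of restarts is at most $d/10\le k/2$, and
Markov's inequality gives $p_n\ge1/2$. \fin

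\subsection{Proof of Corollary \ref{cor1}}

The upper bound follows from Theorem \ref{th1} and \eqref{tv}, with $q=\tau\lceil\log_2(e+n/(d\tau))\rceil$. For the lower bound we treat the
two terms separately.

\emph{First term.} Take the lazy chain with $\pi$ uniform on $d$ points, and let $\cC$ consist of all the subsets. Given the holding times, the
empirical measure is a weighted mean of $J$ independent Dirac masses. We have $J\le1+2\gamma n$ with probability at least $1/2$. By symmetry and
convexity, the expected total variation distance to $\pi$ is smallest when the weights are equal. In that case it is at least
$c\min(1,\sqrt{d/J})$, by the usual estimate of the mean absolute deviation of a binomial variable. Hence
$\E\Delta_n(\cC)\ge c\min(1,\sqrt{d/(\gamma n)})$.

\emph{Second term.} Take the chain $(V_t)$ of Section \ref{lower} and $\cC=\{\bar\omega,\ \omega\in\Omega\}$. A shattered set lies in some
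$\bar\omega$, and by ($*$) it has at most two vertices on each path. So the dimension of $\cC$ is at most $2k+1\le d$. For a large graph, the
trajectory is regular with probability close to $1$, the sets of $\cC$ have measure close to $0$, and any $k$ runs of a regular trajectory are
contained in a set of $\cC$. It is thus enough to bound from below the expected proportion of the time spent in the $k$ longest runs.

If $n<k\tau$, then with probability at least $1/2$ there are fewer than $k$ restarts during the first $\lceil n/4\rceil$ times. The expected
proportion is at least $1/8$.

If $n\ge k\tau$, take $k$ disjoint intervals of $\lfloor n/k\rfloor=x\tau$ times, where $x\ge1$, and let $s=\lceil(\tau/8)\log(ex)\rceil$. Each
interval contains at least $cx/\log(ex)$ disjoint stretches of $s$ times. These stretches are free of restarts independently, each with probability
at least $e^{-4(s-1)/\tau}\ge(ex)^{-1/2}$. So each interval contains a free stretch with probability at least $c$. The expected proportion is at least
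$cks/n$, which has the required order since $k\asymp d$. \fin

\subsection{Proof of Corollary \ref{cor3}}

The upper bounds follow from Theorems \ref{th2} and \ref{th3}. For small $\varepsilon$ and $\delta$, Theorem \ref{th4} gives
$$n_{\rm re}(\cH_d,\varepsilon)\ge c\tau\Big(d+\log\frac1\varepsilon\Big),\qquad
n_{\rm ag}(\cH_d,\varepsilon,\delta)\ge c\tau\Big(d+\log\frac1\delta\Big).$$

For the other terms, consider the lazy chain on the pairs $(x,y)$, with an arbitrary distribution $\pi$. With probability at least $1/2$, a trajectory
of length $n$ uses at most $N=\lfloor1+2\gamma n\rfloor$ draws from $\pi$. Conditionally on this event, it can be simulated from $N$ independent
observations. A learner for the chain thus yields a learner for $N$ independent observations, whose expected error and probability of failure are at most
doubled. For a class of dimension $d\geq2$, the classical lower bounds give $N\ge cd/\varepsilon$ in the realizable case \citep[Chapter 14]{DGL96} and
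$N\ge c(d+\log(1/\delta))/\varepsilon^2$ in the agnostic case \citep[Chapter 5]{AB99}. For small $\varepsilon$, the same bounds follow for $\gamma n$. \fin

\end{document}
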